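\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\wsconv}{\overline{\mathrm{conv}}^{\,*}}
\newcommand{\slice}{\langle\sigma\rangle}

\begin{document}

\title{Szlenk derivations of convex hulls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inclusion which controls the derived sets of order $\omega^\alpha$ of a weak$^*$-closed convex hull by those of the original set. The argument is one induction on $\alpha$, applied to finite unions of translates of derived sets. It yields short, self-contained proofs of the main results of Lancien, Proch\'azka and Raja: the iterated Kuratowski measures are convexifiable, the Szlenk index equals the convex Szlenk index, and $Sz(X)\le\omega^{\alpha+1}$ exactly when $X^*$ has an equivalent dual $\omega^\alpha$-UKK$^*$ norm. The proofs apply to all Banach spaces and all ordinals, and the convexifiability constant turns out to be $1$.
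\end{abstract}

\maketitle

\section{Introduction}

This note is about the behavior of the Szlenk derivation under convex hulls. We begin with the notation. Let $X$ be a Banach space and $K$ a weak$^*$-compact subset of $X^*$. For $\eps>0$, the set $s'_\eps(K)$ is obtained by deleting from $K$ every relatively weak$^*$-open subset of diameter less than $\eps$. This operation, like all the derivations below, is iterated by the rules
\[
s^0_\eps(K)=K,\qquad s_\eps^{\gamma+1}(K)=s'_\eps(s^\gamma_\eps(K)),\qquad
s^\gamma_\eps(K)=\bigcap_{\beta<\gamma}s^\beta_\eps(K)\ \text{ for limit }\gamma.
\]
The \emph{Szlenk index} $Sz(K)$ is the least ordinal $\gamma$ such that $s^\gamma_\eps(K)=\emptyset$ for all $\eps>0$, and is $\infty$ if there is no such ordinal. For convex $K$, the \emph{convex Szlenk index} $Cz(K)$ is defined in the same way from the derivation $c'_\eps(K)=\wsconv(s'_\eps(K))$, where $\wsconv$ stands for the weak$^*$-closed convex hull. By $Sz(X)$ and $Cz(X)$ we mean the indices of the dual unit ball $B_{X^*}$.

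The first of these indices goes back to Szlenk \cite{Szlenk}. Knaust, Odell and Schlumprecht \cite{KOS} showed that a separable space with $Sz(X)\le\omega$ can be renormed so that its dual norm is weak$^*$ uniformly Kadets-Klee. See \cite{GKL} for sharp estimates and \cite{Raja2010} for non-separable spaces. Lancien, Proch\'azka and Raja \cite{LPR} then proved three results for a separable space $X$.
\begin{itemize}
\item[(A)] Each iterate $\sigma^{\omega^n}$ of the Kuratowski measure of non-compactness is \emph{convexifiable}: $\sigma^{\omega^n}(\wsconv K)\le\kappa_n\sigma^{\omega^n}(K)$ for a constant $\kappa_n$ independent of $K$ \cite[Theorem 5.9]{LPR}.
\item[(B)] $Cz(X)=Sz(X)$, and $Cz(K)=Sz(K)$ for convex $K$ with $Sz(K)<\omega^\omega$ \cite[Corollary 5.11]{LPR}.
\item[(C)] For countable $\alpha$, the bound $Sz(X)\le\omega^{\alpha+1}$ is equivalent to the existence of an equivalent dual $\omega^\alpha$-UKK$^*$ norm on $X^*$ \cite[Theorem 6.3]{LPR}.
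\end{itemize}
Their proof of (A) uses weak$^*$-continuous trees, and loses a constant factor at each step, so that it stops before $\omega^\omega$. For (B) they add a recursive localization of the slice derivation and, from $\omega^\omega$ on, the theorem of H\'ajek and Schlumprecht \cite{HS} on the weak$^*$-dentability index. Then (C) is derived from (B) by taking limits along trees.

Later Causey \cite{CauseyHull} computed $Sz(\wsconv K)$ from $Sz(K)$ in every dual space, and extended the theorem of H\'ajek and Schlumprecht to arbitrary weak$^*$-compact sets \cite{CauseyDent}. Causey and Dilworth \cite{CD} extended (C) to all ordinals and to operators between arbitrary spaces, and the best power types were found in \cite{CauseyPower}. This line of work rests on transfinite weakly null trees, special convex combinations along their branches, and combinatorial stabilization theorems.

Our aim is to prove (A), (B) and (C) with no tools beyond weak$^*$-compactness and the Hahn-Banach theorem. All three follow from the inclusion
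\[
\slice^{\omega^\alpha}_{\eps+\delta\sigma(K)}(\wsconv K)\subset
(1-\delta)\,\wsconv K+\delta\,\wsconv\big([\sigma]^{\omega^\alpha}_\eps(K)\big),\qquad 0<\delta<1,
\]
where $[\sigma]$ and $\slice$ are the fragment and slice derivations of the Kuratowski measure $\sigma$. For $\alpha=0$ this is a familiar estimate on slices. To go from $\alpha$ to $\alpha+1$, we apply it to finite unions of translates of derived sets of $K$. Neither translations nor finite unions increase $\sigma$, so the constants do not change and the induction runs through all the ordinals. Removing separability is not the point here, in view of the work just quoted. What we believe to be new is the inclusion, its proof, and the value $\kappa_n=1$ that it gives in (A).

Section \ref{derivations} collects the elementary rules for the derivations. The inclusion is proved in section \ref{hull} (Theorem \ref{key}). In section \ref{indices} we deduce (A) (Theorem \ref{convexifiable}) and (B), together with Causey's formula (Corollary \ref{SzCz}). Section \ref{norms}, which does not depend on section \ref{indices}, contains the proof of (C) (Theorem \ref{renorming}).

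\section{The Kuratowski measure and its derivations}\label{derivations}

From now on $X\neq\{0\}$ is an arbitrary real Banach space and $B=B_{X^*}$. \emph{Topological terms in $X^*$ refer to the weak$^*$ topology}, unless the norm is mentioned. Compact sets may be empty, and a Minkowski sum with an empty summand is empty. The material in this section is standard. Our notation is that of \cite{LPR}, which follows \cite{Raja2007}.

\begin{Def}
The \emph{Kuratowski measure} of a compact set $K\subset X^*$ is
\[
\sigma(K)=\inf\big\{\eps>0:\ K\subset F+\tfrac\eps2B\ \text{ for some finite }F\subset X^*\big\}.
\]
\end{Def}

The function $\sigma$ is monotone and translation invariant, and $\sigma(B)\le2$. It also satisfies
\begin{equation}\label{sigma}
\begin{gathered}
\sigma(K\cup L)=\max\{\sigma(K),\sigma(L)\},\qquad \sigma(K+L)\le\sigma(K)+\sigma(L),\\
\sigma(tK)=|t|\,\sigma(K),\qquad \sigma(\wsconv K)=\sigma(K).
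\end{gathered}
\end{equation}
For the last equality, note that $K\subset F+rB$ implies $\wsconv K\subset\mathrm{conv}(F)+rB$, and that $\mathrm{conv}(F)$ is norm compact when $F$ is finite.

\begin{Def}
Let $K$ be compact and $\eps>0$. The \emph{fragment derivation} $[\sigma]'_\eps(K)$ is obtained by deleting from $K$ the points which have a closed neighborhood $V$ with $\sigma(K\cap V)<\eps$. The \emph{slice derivation} $\slice'_\eps(K)$ is obtained by deleting from $K$ all open halfspaces $H$ with $\sigma(K\cap\overline H)<\eps$.
\end{Def}

The following facts are immediate for one step, and pass to all the iterates by induction. The sets $[\sigma]^\gamma_\eps(K)\subset\slice^\gamma_\eps(K)$ are compact, increase with $K$, and decrease as $\eps$ or $\gamma$ increases. The second one is convex if $K$ is. Both operations commute with translations, and
\begin{equation}\label{scaling}
[\sigma]^\gamma_\eps(tK)=t\,[\sigma]^\gamma_{\eps/|t|}(K)\qquad(t\ne0).
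\end{equation}
Deriving $\beta$ times and then $\gamma$ times amounts to deriving $\beta+\gamma$ times. So if $D=[\sigma]_\eps^{\omega^\alpha}$ and $D^n$ is its $n$-fold composition, then
\[
[\sigma]^{\omega^{\alpha+1}}_\eps(K)=\bigcap_{n\ge0}D^n(K),
\]
and likewise for the slice derivation.

\begin{Lem}\label{basic}
Let $K,L\subset X^*$ be compact, $\eps>0$ and $\gamma$ an ordinal.
\begin{itemize}
\item[(i)] If $L\subset K\setminus[\sigma]'_\eps(K)$, then $\sigma(L)<\eps$.
\item[(ii)] $[\sigma]^\gamma_\eps(K\cup L)=[\sigma]^\gamma_\eps(K)\cup[\sigma]^\gamma_\eps(L)$.
\item[(iii)] $s^\gamma_{2\eps}(K)\subset[\sigma]^\gamma_\eps(K)\subset s^\gamma_{\eps/2}(K)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) By compactness, $L$ is covered by finitely many sets $K\cap V$ with $V$ closed and $\sigma(K\cap V)<\eps$.

(ii) One inclusion is monotonicity. A point outside $[\sigma]'_\eps(K)\cup[\sigma]'_\eps(L)$ has a closed neighborhood $V$ with $\sigma(K\cap V)<\eps$ and $\sigma(L\cap V)<\eps$, so it is not in $[\sigma]'_\eps(K\cup L)$. This gives the successor steps. At limit steps, use that $\bigcap_\beta(K_\beta\cup L_\beta)=\bigcap_\beta K_\beta\cup\bigcap_\beta L_\beta$ for decreasing families.

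(iii) By monotonicity we may take $\gamma=1$. A set of diameter less than $\eps/2$ lies in a ball of radius less than $\eps/2$, whence the second inclusion. Now let $V$ be a closed neighborhood of $x^*\in K$ such that $K\cap V$ is covered by finitely many closed balls of radius $r<\eps/2$. Remove from $V$ those balls which do not contain $x^*$. What remains is a neighborhood of $x^*$ whose intersection with $K$ has diameter at most $4r<2\eps$.
\end{proof}

By (iii), $Sz(K)\le\gamma$ if and only if $[\sigma]^\gamma_\eps(K)=\emptyset$ for all $\eps>0$.

\section{Slice derivations of a convex hull}\label{hull}

The rest of the paper depends on the next statement.

\begin{Thm}\label{key}
Let $\eps,\rho>0$ and $\delta\in(0,1)$. For every ordinal $\alpha$ and every compact set $K\subset X^*$ with $\eps+\delta\sigma(K)\le\rho$,
\begin{equation}\label{inclusion}
\slice^{\omega^\alpha}_\rho(\wsconv K)\subset(1-\delta)\,\wsconv K+\delta\,\wsconv\big([\sigma]^{\omega^\alpha}_\eps(K)\big).
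\end{equation}
In particular, the left hand side is empty if $[\sigma]^{\omega^\alpha}_\eps(K)$ is empty.
\end{Thm}

\begin{proof}
We fix $\eps,\rho,\delta$ and use induction on $\alpha$, for all such $K$ at once. Put $C=\wsconv K$ and $K_\alpha=[\sigma]^{\omega^\alpha}_\eps(K)$. It suffices to show that every non-constant continuous affine function $f$ on $X^*$ satisfies
\begin{equation}\label{affine}
f\ge0\text{ on }K\ \text{ and }\ f>1\text{ on }K_\alpha
\quad\Longrightarrow\quad f\ge\delta\text{ on }\slice^{\omega^\alpha}_\rho(C).
\end{equation}
Indeed, suppose that $y^*\in C$ is not in the right hand side of \eqref{inclusion}, which is compact and convex. Then there are $x\in X\setminus\{0\}$ and $b\in\mathbb R$ such that, with $a=\min_Kx$,
\[
x>b\ \text{ on }K_\alpha\qquad\text{and}\qquad y^*(x)<(1-\delta)a+\delta b.
\]
If $K_\alpha\ne\emptyset$ this is the Hahn-Banach theorem, and otherwise any $x\neq0$ and any large $b$ will do. Since $y^*(x)\ge a$, we have $b>a$. Then \eqref{affine}, applied to $f=(x-a)/(b-a)$, shows that $y^*\notin\slice^{\omega^\alpha}_\rho(C)$.

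So let $f$ satisfy the assumptions in \eqref{affine}.

\smallskip
\emph{The case $\alpha=0$.} Let $P=K\cap\{f\le1\}$ and $Q=K\cap\{f\ge1\}$. By Lemma \ref{basic}(i), $\sigma(P)<\eps$. The set $C$ is the convex hull of $\wsconv P\cup\wsconv Q$, and $f\ge0$ on the first of these sets while $f\ge1$ on the second. Hence every $y^*\in C$ with $f(y^*)\le\delta$ can be written as $(1-t)u^*+tv^*$ with $u^*\in\wsconv P$, $v^*\in C$ and $0\le t\le\delta$. Thus
\[
y^*=(1-\delta)u^*+\delta\Big(\big(1-\tfrac t\delta\big)u^*+\tfrac t\delta v^*\Big)\in(1-\delta)\,\wsconv P+\delta C.
\]
By \eqref{sigma}, $\sigma(C\cap\{f\le\delta\})<\eps+\delta\sigma(K)\le\rho$. So the halfspace $\{f<\delta\}$ does not meet $\slice'_\rho(C)$.

\smallskip
\emph{The case of a limit ordinal $\alpha$.} The compact sets $K_\beta$, $\beta<\alpha$, decrease to $K_\alpha$. Therefore $f>1$ on $K_\beta$ for some $\beta<\alpha$. By \eqref{inclusion} for $\beta$, we have $f\ge\delta$ on $\slice^{\omega^\beta}_\rho(C)$, and this set contains $\slice^{\omega^\alpha}_\rho(C)$.

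\smallskip
\emph{The case $\alpha=\beta+1$.} Write $D=[\sigma]^{\omega^\beta}_\eps$ and $S=\slice^{\omega^\beta}_\rho$. By compactness there is $m$ such that $f>1$ on $D^m(K)$. Fix $n>m$, and choose $w^*\in X^*$ at which the linear part of $f$ takes the value $-1/n$. Consider the compact sets
\[
L_j=\bigcup_{i=0}^j\big(D^i(K)+iw^*\big),\qquad j\ge0.
\]
Each is a finite union of translates of subsets of $K$, so $\sigma(L_j)\le\sigma(K)$ and the induction hypothesis applies to $L_j$. Moreover, $L_{j+1}=L_j\cup(D(L_j)+w^*)$ by Lemma \ref{basic}(ii). Hence
\[
S(\wsconv L_j)+\delta w^*\subset(1-\delta)\,\wsconv L_j+\delta\,\wsconv\big(D(L_j)+w^*\big)\subset\wsconv L_{j+1}.
\]
Since $L_0=K$, and $S$ is monotone and commutes with translations, $n$ applications of this inclusion give
\begin{equation}\label{drift}
S^n(C)+n\delta w^*\subset\wsconv L_n.
\end{equation}
On $D^i(K)+iw^*$ we have $f\ge-i/n\ge-m/n$ if $i<m$, and $f>1-i/n\ge0$ if $m\le i\le n$. So $f\ge-m/n$ on $\wsconv L_n$. By \eqref{drift}, $f\ge\delta-m/n$ on $S^n(C)$, and therefore on its subset $\slice^{\omega^\alpha}_\rho(C)$. Letting $n\to\infty$ proves \eqref{affine}.
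\end{proof}

\begin{Remark}
The case $\alpha=0$ is the classical argument behind the ``superlemma'' of Asplund, Namioka and Bourgain (see \cite[Chapter IX]{Diestel}). Versions of it for measures of non-compactness appear in \cite{Raja2010} and in \cite[Proposition 3.4 and Lemma 4.9]{LPR}. Here it is needed only for $\sigma$ itself, and not for its iterates.
\end{Remark}

\section{Application to the iterated measures and the convex Szlenk index}\label{indices}

For an ordinal $\alpha$ and a compact set $K$, let
\[
\sigma_\alpha(K)=\inf\{\eps>0:\ [\sigma]^{\omega^\alpha}_\eps(K)=\emptyset\}.
\]
The iterates in (A) are defined in \cite{LPR} by a recursion instead. Given a monotone function $\eta$ on the compact sets, define $[\eta]'_\eps$ as we did for $\sigma$, and put $\eta^\omega(K)=\inf\{\eps>0:[\eta]^\omega_\eps(K)=\emptyset\}$. Then $\sigma^{\omega^0}=\sigma$ and $\sigma^{\omega^{n+1}}=(\sigma^{\omega^n})^\omega$. We first check that the two definitions agree (compare \cite[Lemma 2.7]{LPR}).

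\begin{Lem}\label{same}
For every integer $n\ge0$, $\sigma^{\omega^n}=\sigma_n$.
\end{Lem}

\begin{proof}
Lemma \ref{basic}(i) gives $\sigma_0=\sigma$. Let $0<\eps<\eps'$ and $D=[\sigma]^{\omega^n}_\eps$. We claim that, for every compact $K$,
\[
[\sigma_n]'_{\eps'}(K)\subset D(K)\subset[\sigma_n]'_\eps(K).
\]
A point outside $D(K)$ has a closed neighborhood $V$ disjoint from $D(K)$. Then $D(K\cap V)\subset D(K)\cap V=\emptyset$, so $\sigma_n(K\cap V)<\eps'$. This is the first inclusion. For the second, let $V$ be closed with $\sigma_n(K\cap V)<\eps$, so that $D(K\cap V)=\emptyset$. Lemma \ref{basic}(ii), applied to $K=(K\cap V)\cup(K\setminus\operatorname{int}V)$, shows that $D(K)$ misses $\operatorname{int}V$.

Iterating the claim, we get $[\sigma_n]^\omega_{\eps'}(K)\subset[\sigma]^{\omega^{n+1}}_\eps(K)\subset[\sigma_n]^\omega_\eps(K)$. Hence $(\sigma_n)^\omega=\sigma_{n+1}$.
\end{proof}

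\begin{Thm}\label{convexifiable}
For every ordinal $\alpha$ and every compact $K\subset X^*$, we have $\sigma_\alpha(\wsconv K)=\sigma_\alpha(K)$. In particular, each $\sigma^{\omega^n}$ is convexifiable with constant $1$.
\end{Thm}

\begin{proof}
Let $\rho>\sigma_\alpha(K)$. Choose $\eps\in(\sigma_\alpha(K),\rho)$, and then $\delta\in(0,1)$ with $\eps+\delta\sigma(K)\le\rho$. Theorem \ref{key} gives
\begin{equation}\label{empty}
[\sigma]^{\omega^\alpha}_\rho(\wsconv K)\subset\slice^{\omega^\alpha}_\rho(\wsconv K)=\emptyset.
\end{equation}
Thus $\sigma_\alpha(\wsconv K)\le\sigma_\alpha(K)$. The other inequality is monotonicity.
\end{proof}

To compare the indices we need the well-known fact that the Szlenk index of a convex set is a power of $\omega$. The idea is due to Sersouri (see \cite{Lancien} and \cite[Lemma 5.2]{LPR}).

\begin{Lem}\label{power}
If $C$ is non-empty, compact and convex and $Sz(C)\ne\infty$, then $Sz(C)=\omega^\alpha$ for some ordinal $\alpha$.
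\end{Lem}

\begin{proof}
Let $\gamma<Sz(C)$, and pick $\eps>0$ and $y^*\in[\sigma]^\gamma_\eps(C)$. Since $2C\supset C+z^*$ for every $z^*\in C$, we have $[\sigma]^\gamma_\eps(2C)\supset y^*+C$. Deriving $\gamma$ more times gives $2y^*\in[\sigma]^{\gamma\cdot2}_\eps(2C)$. So $\gamma\cdot2<Sz(C)$, by \eqref{scaling}. This rules out $\omega^\alpha<Sz(C)<\omega^{\alpha+1}$ for every $\alpha$.
\end{proof}

\begin{Cor}\label{SzCz}
Let $K\subset X^*$ be non-empty and compact, and let $C=\wsconv K$. Then $Cz(C)=Sz(C)$. The common value is the least ordinal of the form $\omega^\alpha$ with $Sz(K)\le\omega^\alpha$, or $\infty$ if $Sz(K)=\infty$. In particular, $Cz(X)=Sz(X)$.
\end{Cor}

\begin{proof}
Clearly $Sz(K)\le Sz(C)\le Cz(C)$. By Lemma \ref{power}, it remains to show that $Sz(K)\le\omega^\alpha$ implies $Cz(C)\le\omega^\alpha$. The assumption says that $\sigma_\alpha(K)=0$, so \eqref{empty} holds for all $\rho>0$. For any compact convex $A$, the set $\slice'_\rho(A)$ is compact and convex and contains $s'_{2\rho}(A)$, so it contains $c'_{2\rho}(A)$. By induction, $c^{\omega^\alpha}_{2\rho}(C)\subset\slice^{\omega^\alpha}_\rho(C)=\emptyset$.
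\end{proof}

\begin{Remark}
The formula for $Sz(\wsconv K)$ is Causey's \cite[Theorem 1.1]{CauseyHull}. The bound obtained in \cite[Remark 5.10]{LPR} for the convexifiability constant of $\sigma^{\omega^n}$ was $2\cdot8^n$.
\end{Remark}

\section{Equivalent norms and Szlenk index}\label{norms}

In this section $\alpha$ is any ordinal and $D_\eps=[\sigma]^{\omega^\alpha}_\eps$. By \eqref{scaling},
\begin{equation}\label{shrink}
D_\eps(tK)\subset tD_\eps(K)\qquad(0<t\le1).
\end{equation}

\begin{Def}
An equivalent dual norm on $X^*$, with unit ball $U$, is \emph{$\omega^\alpha$-UKK$^*$} if for each $\eps>0$ there is $\theta\in(0,1)$ such that $D_\eps(U)\subset\theta U$.
\end{Def}

Passing to an equivalent norm changes $\sigma$ by a bounded factor. Since $\eps$ is arbitrary in this definition, we may and do compute $\sigma$ with the original norm. By Lemma \ref{basic}(iii), one could also use $s_\eps^{\omega^\alpha}$ in place of $D_\eps$.

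We first treat a single $\eps$. The plan is to find a non-convex set which shrinks under derivation and to take its convex hull. This plan comes from the proof of (A) in \cite[Propositions 5.8 and 3.4]{LPR}. The set used there is defined through an average of Minkowski functionals and analyzed with trees, but a finite union of dilates is enough.

\begin{Lem}\label{onescale}
Suppose that $Sz(X)\le\omega^{\alpha+1}$ and $0<\eps<1$. Then there are a symmetric compact convex set $C$ and $\theta\in(0,1)$ such that $\frac12B\subset C\subset B$ and $D_{2\eps}(C)\subset\theta C$.
\end{Lem}

\begin{proof}
By compactness, $D_\eps^m(B)=\emptyset$ for some $m\ge1$. Put $\lambda=2^{-1/m}$ and
\[
L=\bigcup_{i=0}^m\lambda^{m-i}D^i_\eps(B).
\]
This set is compact and symmetric, and $\frac12B\subset L\subset B$. By Lemma \ref{basic}(ii) and \eqref{shrink},
\[
D_\eps(L)\subset\bigcup_{i=0}^{m-1}\lambda^{m-i}D_\eps^{i+1}(B)\subset\lambda L.
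\]
Let $C=\wsconv L$. Since $\sigma(L)\le2$, Theorem \ref{key} applies with $\delta=\eps/2$ and $\rho=2\eps$. It gives
\[
D_{2\eps}(C)\subset(1-\delta)C+\delta\lambda C=(1-\delta+\delta\lambda)C.\qedhere
\]
\end{proof}

It remains to add up the corresponding norms in the usual way.

\begin{Thm}\label{renorming}
For every Banach space $X$ and every ordinal $\alpha$, the following are equivalent.
\begin{itemize}
\item[(i)] $Sz(X)\le\omega^{\alpha+1}$.
\item[(ii)] Some equivalent norm on $X$ has an $\omega^\alpha$-UKK$^*$ dual norm.
\end{itemize}
\end{Thm}

\begin{proof}
(ii)$\Rightarrow$(i). Let $U$ be the new dual unit ball and $\eps>0$. If $D_\eps(U)\subset\theta U$ with $\theta\in(0,1)$, then $D^n_\eps(U)\subset\theta^nU$ for all $n$, by \eqref{shrink}. For large $n$ we have $\sigma(\theta^nU)<\eps$, and so $D_\eps^{n+1}(U)=\emptyset$. Thus $Sz(U)\le\omega^{\alpha+1}$. As $B$ lies in a multiple of $U$, (i) follows from \eqref{scaling}.

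\smallskip
(i)$\Rightarrow$(ii). For $k\ge1$, let $C_k$ and $\theta_k$ be given by Lemma \ref{onescale} for the value $2^{-k}$, and let $|\cdot|_k$ be the Minkowski functional of $C_k$. Define
\[
|x^*|=\sum_{k=1}^\infty2^{-k}|x^*|_k.
\]
All these norms are lower semi-continuous and lie between $\|\cdot\|$ and $2\|\cdot\|$. So $|\cdot|$ is dual to an equivalent norm on $X$. Let $U$ be its unit ball.

Given $\eps>0$, fix $k$ with $2^{2-k}\le\eps$. By \eqref{scaling},
\begin{equation}\label{Ck}
D_\eps(tC_k)=tD_{\eps/t}(C_k)\subset t\theta_kC_k\qquad(0<t\le2).
\end{equation}
Write $|\cdot|=p+q$, where $p=2^{-k}|\cdot|_k$ and $q$ is the sum of the other terms. Both $p$ and $q$ are lower semi-continuous.

Let $y^*\in D_\eps(U)$ and $r<q(y^*)$, so that $r<1$. The ball $U$ is the union of the compact sets $U\cap\{q\le r\}$ and $U\cap\{p\le1-r\}$. The first does not contain $y^*$. Since $U\subset B\subset2C_k$, the second is contained in $tC_k$, where $t=\min\{2,\,2^k(1-r)\}$. By Lemma \ref{basic}(ii) and \eqref{Ck}, $y^*\in t\theta_kC_k$. Hence $p(y^*)\le\theta_k(1-r)$. Letting $r$ increase to $q(y^*)$, and using $p\ge2^{-k-1}|\cdot|$, we obtain
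\[
1\ge q(y^*)+\theta_k^{-1}p(y^*)\ge\big(1+2^{-k-1}(\theta_k^{-1}-1)\big)\,|y^*|.
\]
The factor in front of $|y^*|$ is greater than $1$ and does not depend on $y^*$. So $|\cdot|$ is $\omega^\alpha$-UKK$^*$.
\end{proof}

\begin{Remark}
For a complex space, apply the argument to the underlying real space. The sets $L$ of Lemma \ref{onescale} are invariant under unimodular scalars, so the resulting norm is a complex norm. We have not tried to optimize the dependence of $\theta$ on $\eps$. For optimal power types, see \cite{GKL} and \cite{CauseyPower}.
\end{Remark}

\end{document}
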